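# Gevrey and analytic regularization of ODEs by noise: optimal classes and explicit paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harang and Perkowski proved that a path with smooth local time turns an ODE with distributional drift into an equation with a $C^\infty$ flow. We show that the flow inherits the full Denjoy–Carleman regularity of the local time, also for ultradistributional drifts, and we prove a converse. For every class of moderate growth we give an explicit lacunary series that produces flows of this class. A continuous path can do so exactly when the class is not quasi-analytic, and then our series has the best possible modulus of continuity. In dimension one, $\sum_n n^{-p}\cos(2\pi 2^nt)$ gives Gevrey flows of order $p$ for $p>1$, and real analytic flows for $p=1$.

## 1. Introduction and main results

An ill-posed differential equation can become well posed when a sufficiently oscillatory path is added to it. We study this effect for
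$$y^x_t=x+\int_0^t b(y^x_r)\,dr+w_t,\qquad (t,x)\in[0,T]\times\mathbb R^d. \tag{1.1}$$
Catellier and Gubinelli [4] solved (1.1) for distributional $b$ by averaging $b$ along $w$ and using non-linear Young integration. Amine, Baños and Proske [1] constructed a Gaussian noise that gives $C^\infty$ flows for a class of bounded drifts.

Harang and Perkowski [11, Theorem 1.2] then obtained a path-wise theorem. They call $w$ *infinitely regularizing* if its local time lies in $C^\gamma([0,T],B^\alpha_{\infty,\infty})$ for all $\gamma<1$ and all $\alpha$. For continuous such $w$ and every $b\in\mathscr S'$, they show that (1.1) has a unique solution up to explosion, with a $C^\infty$ flow. Their examples are Gaussian. Galeati and Gubinelli [8, 9] showed that almost every continuous path, in the sense of prevalence, gives smooth flows. For finite-order results see [10, 15].

More is known about local times than about flows. Analytic local times of Gaussian processes, and their incompatibility with bounded paths, go back to Berman [3]. Exponential Fourier decay of occupation measures is studied in [9]. On the deterministic side, [12] treats square-integrable local times of Takagi-type functions. Leclerc, Sabri and Sahlsten [14] recently proved Fourier decay for Weierstrass functions with geometric coefficients. Those functions are Hölder continuous, and therefore not infinitely regularizing.

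To our knowledge, no regularity beyond $C^\infty$ has been proved for the flow of (1.1) with singular drift, and no explicit infinitely regularizing path has been given. We determine how regular the flow can be, how rough the path must be for this, and which explicit paths achieve it.

**Definition 1.1.** A *weight* is a sequence $(N_k)_{k\ge1}$ with $N_1=1$ and $N_k/k$ non-decreasing. We put $M_0=1$ and $M_k=N_k^k$, and also refer to $M$ as the weight. It is *moderate* if $N_k/k^p$ is non-increasing for some $p\ge1$. A smooth map $f$ is *of class $C^M$* if on each compact set there is $h$ such that $|\partial^\alpha f|\le h^{|\alpha|+1}M_{|\alpha|}$ for all $\alpha$.

The moderate weight $N_k=k^p$ gives the Gevrey class of order $p$, which for $p=1$ consists of the real analytic maps. By the Denjoy–Carleman theorem, $C^M$ is quasi-analytic exactly when $\sum_k1/N_k=\infty$. Set
$$\|\varphi\|_h=\sup_{\alpha,\,x}\frac{e^{|x|}\,|\partial^\alpha\varphi(x)|}{h^{|\alpha|}M_{|\alpha|}},\qquad \mathscr S_M=\{\varphi:\|\varphi\|_h<\infty\text{ for some }h\}.$$
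Let $\mathscr S_M'$ be the space of linear functionals on $\mathscr S_M$ that are bounded for each $\|\cdot\|_h$. Besides tempered distributions, it contains objects of infinite order such as $\sum_\alpha c_\alpha\partial^\alpha\delta_0$ with $(|c_\alpha|M_{|\alpha|})^{1/|\alpha|}\to0$. Drifts take values in $\mathbb R^d$, and we write $f_{s,t}=f_t-f_s$.

**Definition 1.2.** A measurable path $w:[0,T]\to\mathbb R^d$ is *$M$-regularizing* if it has a local time $L$ and, for every $\gamma\in(0,1)$ and every multi-index $\beta$, there is $h$ such that
$$\|\partial^\beta L_{s,t}\|_h\le h|t-s|^\gamma,\qquad 0\le s<t\le T.$$

Solutions of (1.1) are understood as in [11]; see Definition 6.3.

**Theorem 1.3.** Let $w$ be $M$-regularizing. Let $b\in\mathscr S'$ or, if $M$ is moderate, $b\in\mathscr S'_M$.

1. For every $x$ there are $T^*(x)\in(0,T]\cup\{\infty\}$ and a unique solution of (1.1) on $[0,T^*)\cap[0,T]$. If $T^*<\infty$, then $|y^x_t-w_t|\to\infty$ as $t\uparrow T^*$. If $b$ lies in a Besov space, then $T^*=\infty$.
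2. For $\tau\le T$ the set $U_\tau=\{x:T^*(x)>\tau\}$ is open. For every $\gamma<1$, the map $U_\tau\ni x\mapsto y^x-w\in C^\gamma([0,\tau],\mathbb R^d)$ is of class $C^M$.
3. The map $x\mapsto y^x_\tau$ is a diffeomorphism of $U_\tau$ onto an open set, and its inverse is of class $C^M$.

Every continuous infinitely regularizing path is $M$-regularizing for some weight (Lemma 2.2). So Theorem 1.3 contains [11, Theorem 1.2], and it places the flows of all drifts in one class determined by $w$.

For the next results, extend the standard basis $e_1,\dots,e_d$ periodically by $e_{n+d}=e_n$. Put
$$\Sigma_k=\sum_{n>k}\frac1{N_n},\qquad \varpi_w(\delta)=\sup_{|t-s|\le\delta}|w_t-w_s|.$$

**Theorem 1.4.** Let $M$ be moderate and let $q\ge2$ be an integer. Then
$$W_t=\sum_{n\ge1}\frac{\cos(2\pi q^nt)}{N_n}\,e_n,$$
defined as an $L^2$ limit, is $M$-regularizing on every $[0,T]$. If $\Sigma_0<\infty$, then $W$ is continuous and $\varpi_W(e^{-k})\le C\,\Sigma_k$ for $k\geq1$.

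Neither the hypothesis of Theorem 1.3 nor the modulus in Theorem 1.4 can be improved.

**Theorem 1.5.** Let $M$ be moderate and let $w$ be bounded and measurable.

1. The path $w$ is $M$-regularizing if and only if there is $h$ with the following property. For every smooth $b$ with $|b|,|\nabla b|\le1$, the classical flow satisfies $|\partial_x^\alpha y^x_t|\le h^{|\alpha|+1}M_{|\alpha|}$ for all $t$, $x$ and $|\alpha|\ge1$.
2. Suppose that $x\mapsto y^x_T$ is of class $C^M$ for the single Lipschitz drift $b(x)=\max(x_1,0)e_1$. Then $\Sigma_0<\infty$. If $w$ is continuous, then also $\varpi_w(e^{-k})\ge c\,\Sigma_k$ for some $c>0$ and all large $k$.

Thus, for moderate $M$, *some continuous path gives $C^M$ flows for all distributional drifts if and only if $C^M$ is not quasi-analytic*. In the Gevrey scale we obtain the following.

**Corollary 1.6.** Let $W^p_t=\sum_{n\ge1}n^{-p}\cos(2\pi2^nt)e_n$.

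1. The path $W^1$ gives real analytic flows for all $b\in\mathscr S'$. No bounded path does.
2. For $p>1$, the continuous path $W^p$ gives Gevrey flows of order $p$ for all $b\in\mathscr S'$, and the order cannot be lowered. Its modulus of continuity is comparable to $|\log\delta|^{1-p}$. No path with modulus $o(|\log\delta|^{1-p})$ gives such flows.
3. For $p>1$, the $p$-log Brownian motion of [11] almost surely gives Gevrey flows of order $p$ for all $b\in\mathscr S'$. Almost every continuous path, in the sense of prevalence, does so for all $p>1$ at once.

Harang and Perkowski raise the problem of finding the sharp regularity of local times of deterministic functions. Our results solve it for the series $W^p$ in the Gevrey scale. We do not obtain the sharp exponent for the classical Weierstrass function; see Remark 4.1.

The paper is organized as follows.

- Section 2 collects facts on weights and local times.
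- Section 3 proves an oscillatory estimate for lacunary series.
- Section 4 proves Theorem 1.4 and treats Gaussian paths.
- Sections 5 and 6 construct the averaging operator and prove Theorem 1.3.
- Section 7 proves Theorem 1.5 and Corollary 1.6.

## 2. Essentials of local times and Denjoy–Carleman classes

### 2.1. Weights

Let $\nu(r)=\#\{k\ge1:N_k\le r\}$.

**Lemma 2.1.** Let $M$ be moderate, with exponent $p$.

(a) $M_{j+k}\le e^{p(j+k)}M_jM_k$ and $M_k\le e^{pk}N_1\cdots N_k$.

(b) $r^{1/p}-1\le\nu(r)\le r$, and $\nu(mr)+1\le m(\nu(r)+1)$ for integers $m\ge1$.

(c) For each $c>0$ there is $h$ such that $r^ke^{-c\nu(r)}\le h^{k+1}M_k$ for all $r,k\ge0$.

*Proof.* (a) For $j,k\ge1$ we have $N_{j+k}^j\le(1+k/j)^{pj}N_j^j\le e^{pk}M_j$. Multiply this by the same bound with $j$ and $k$ exchanged. For the second claim, multiply the bounds $N_k\le(k/j)^pN_j$ over $j\le k$ and use $k^k\le e^kk!$.

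(b) The first claim follows from $k\le N_k\le k^p$. For $j=\nu(r)+1$ we have $N_{mj}\ge mN_j>mr$, which gives the second.

(c) With the same $j$ and $k\ge1$, we have $r<N_j\le\max(1,(j/k)^p)N_k$. Moreover $(j/k)^{pk}e^{-cj}\le(p/c)^{pk}$. ∎

For moderate $M$, part (a) gives
$$\|\partial^\alpha\varphi\|_{e^ph}\le(e^ph)^{|\alpha|}M_{|\alpha|}\|\varphi\|_h. \tag{2.1}$$
So in that case it suffices to check Definition 1.2 for $\beta=0$.

### 2.2. Occupation measures and local times

The occupation measure $\mu_{s,t}$ is the image under $w$ of Lebesgue measure on $[s,t]$. If the measures $\mu_{0,t}$ have densities $L_t$, then $L$ is the local time. We write $\hat\mu_{s,t}(\xi)=\int_s^te^{i\xi\cdot w_r}dr$.

**Lemma 2.2.** Every continuous infinitely regularizing path is $M$-regularizing for some weight.

*Proof.* All $L_{s,t}$ are supported in one ball, so
$$A_k=\max_{|\alpha|\le2k}\ \sup_{s<t,\ x}\frac{e^{|x|}|\partial^\alpha L_{s,t}(x)|}{|t-s|^{1-1/(2k)}}<\infty.$$
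Choose a weight with $M_k\ge A_k$ for $k\ge2$. Given $\gamma$ and $\beta$, all sufficiently large $|\alpha|$ then satisfy
$$e^{|x|}|\partial^{\alpha+\beta}L_{s,t}(x)|\le\max(1,T)\,M_{|\alpha|}|t-s|^\gamma .$$
The finitely many remaining $\alpha$ only affect the constant. ∎

**Proposition 2.3.** Let $M$ be moderate. Suppose that $\int_0^Te^{R|w_r|}dr<\infty$ for all $R$, and that for some $c,C>0$
$$|\hat\mu_{s,t}(\xi)|\le Ce^{-c\nu(|\xi|)},\qquad \xi\in\mathbb R^d,\quad 0\le s<t\le T. \tag{2.2}$$
Then $w$ is $M$-regularizing.

By Lemma 2.1(b), replacing $\nu(|\xi|)$ by $\nu(|\xi|/A)$ in (2.2) only changes $c$ and $C$.

*Proof.* The constants $c,C$ may change from line to line. Fix a unit vector $\eta$. The entire function $F(z)=e^{-z^2}\hat\mu_{s,t}(\xi-z\eta)$ is bounded by $e^4\int_0^Te^{2|w_r|}dr$ on the strip $0\le\operatorname{Im}z\le2$.

On the real axis, $|F(z)|\le Ce^{-c\nu(|\xi|)}$. For $|z|\le|\xi|/2$ this follows from (2.2), and for $|z|>|\xi|/2$ from the Gaussian factor and $\nu(r)\le r$. The three lines theorem, applied at $z=i$, gives
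$$|\hat\mu_{s,t}(\xi-i\eta)|\le Ce^{-c\nu(|\xi|)}.$$
Hölder's inequality bounds the same quantity by $C_{\gamma'}|t-s|^{\gamma'}$ for every $\gamma'<1$. Taking a weighted geometric mean with $\gamma'>\gamma$, we obtain
$$|\hat\mu_{s,t}(\xi-i\eta)|\le C|t-s|^\gamma e^{-c\nu(|\xi|)}.$$

Fourier inversion for the measure $e^{\eta\cdot x}\mu_{s,t}(dx)$ now shows that $\mu_{s,t}$ has the smooth density
$$L_{s,t}(x)=(2\pi)^{-d}\int e^{-i(\xi-i\eta)\cdot x}\,\hat\mu_{s,t}(\xi-i\eta)\,d\xi .$$
Differentiate, and then choose $\eta$ with $\eta\cdot x=|x|$. By Lemma 2.1(b) and (c),
$$e^{|x|}|\partial^\alpha L_{s,t}(x)|\le C|t-s|^\gamma\int(1+|\xi|)^{|\alpha|}e^{-c\nu(|\xi|)}d\xi\le h^{|\alpha|+1}M_{|\alpha|}|t-s|^\gamma.\qquad∎$$

### 2.3. The sewing lemma

We use the following form of [6, Lemma 4.2].

**Lemma 2.4.** Let $\Xi_{s,t}$ be continuous with values in a Banach space, and let $\kappa>1$. Suppose that
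$$\|\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}\|\le K|t-s|^\kappa,\qquad s\le u\le t.$$
Then the Riemann sums of $\Xi$ over partitions of $[s,t]$ converge to the increment $\mathcal I_{s,t}$ of a path $\mathcal I$. Moreover $\|\mathcal I_{s,t}-\Xi_{s,t}\|\le c_\kappa K|t-s|^\kappa$, where $c_\kappa$ depends only on $\kappa$.

## 3. Regularity of local times associated to lacunary series

The next theorem says that each term of a lacunary series that is large at frequency $\xi$ contributes a fixed factor of cancellation.

**Theorem 3.1.** Let $q\ge2$ be an integer, $\Lambda\ge1$ and $\sigma\in(0,1)$. There are $c,A>0$, depending only on $q,\Lambda,\sigma,d$, with the following property. If $(a_n)\in\ell^2$ satisfies
$$0<a_n\le a_k\le\Lambda q^{\sigma(n-k)}a_n\qquad(1\le k\le n), \tag{3.1}$$
then $W_t=\sum_{n\ge1}a_n\cos(2\pi q^nt)e_n$ satisfies
$$\Big|\int_s^te^{i\xi\cdot W_r}dr\Big|\le5\exp\big(-c\,\#\{n:a_n|\xi|\ge A\}\big),\qquad 0\le s<t\le1.$$

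We reduce the integral to a product of twisted transfer operators with changing phases. This approach goes back to Dolgopyat [5] and is used for Weierstrass functions in [14]. We need a contraction over a *bounded* number of steps that holds down to frequencies of order one, and we obtain it from one integration by parts.

On $\mathbb T=\mathbb R/\mathbb Z$, with $L^2$ norm $\|\cdot\|$, define
$$P_Qf(x)=\frac1Q\sum_{j=0}^{Q-1}f\Big(\frac{x+j}Q\Big).$$
The operator $P_Q$ preserves integrals, is a contraction on $L^2$, and annihilates $e^{2\pi ikx}$ unless $Q$ divides $k$. It satisfies
$$P_Q\big(f\,g(Q\,\cdot)\big)=g\,P_Qf,\qquad (P_Qf)'=Q^{-1}P_Q(f').$$
The map $f\mapsto(P_Qf)(Q\,\cdot)$ is the orthogonal projection onto the $1/Q$-periodic functions.

**Lemma 3.2.** Let $\omega>0$ and $\Phi\in C^2(\mathbb T,\mathbb R)$. Suppose that $\phi=\Phi'/(Q\omega)$ satisfies
$$|\phi|\le K,\qquad|\phi'|\le KQ,\qquad P_Q\phi=0,\qquad P_Q(\phi^2)\ge\lambda>0.$$
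Put $D=3K^4/\lambda^2$. Then for $f\in H^1(\mathbb T)$ and $G=P_Q(e^{i\Phi}f)$,
$$\|G'\|\le K\omega\|f\|+\frac{\|f'\|}Q, \tag{3.2}$$
$$(D+1)\|G\|^2\le D\|f\|^2+\frac{2K}{\lambda\omega}\|f\|\Big(\|f\|+\frac{2\|f'\|}Q\Big). \tag{3.3}$$

*Proof.* Let $g=e^{i\Phi}f$, $G_1=P_Q(\phi g)$ and $G_2=P_Q(\phi^2g)$. Since $g'=iQ\omega\phi g+e^{i\Phi}f'$, we have
$$G'=i\omega G_1+r_0,\qquad G_1'=i\omega G_2+r_1,$$
where $\|r_0\|\le\|f'\|/Q$ and $\|r_1\|\le K(\|f\|+\|f'\|/Q)$. The first identity gives (3.2). Inserting both identities into $\langle G_1',G\rangle=-\langle G_1,G'\rangle$ gives
$$\big|\langle G_2,G\rangle-\|G_1\|^2\big|\le\mathcal E:=\frac K\omega\|f\|\Big(\|f\|+\frac{2\|f'\|}Q\Big).$$

Let $v=g-G(Q\,\cdot)$, so that $\|v\|^2=\|f\|^2-\|G\|^2$. Because $P_Q\phi=0$,
$$G_1=P_Q(\phi v),\qquad G_2=G\,P_Q(\phi^2)+P_Q(\phi^2v).$$
Using also $\lambda\le K^2$, we find
$$\lambda\|G\|^2\le K^2\|v\|\|G\|+K^2\|v\|^2+\mathcal E\le\frac\lambda2\|G\|^2+\frac{3K^4}{2\lambda}\|v\|^2+\mathcal E.$$
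Hence $\|G\|^2\le D\|v\|^2+2\mathcal E/\lambda$, which is (3.3). ∎

*Proof of Theorem 3.1.* Set
$$K=\frac{4\pi^2\Lambda}{q^{1-\sigma}-1},\quad\lambda=\frac{2\pi^2}{q^{2d+2}},\quad D=\frac{3K^4}{\lambda^2},\quad A=\frac{8K}\lambda,\quad\kappa=\Big(\frac{D+1/2}{D+1}\Big)^{1/2}\in\big[\tfrac12,1\big).$$
Choose $m\ge d+1$ so large that, with $Q=q^m$,
$$\varepsilon:=4K\Lambda Q^{\sigma-1}\le\min\Big(K,\frac\lambda{16K}\Big).$$
Fix $\xi$ and let $\mathsf n=\#\{n:a_n|\xi|\ge A\}$. We may assume $\mathsf n\ge1$.

*Step 1: the phases.* Put
$$V_n(x)=\sum_{k\ge0}a_{n+k}(\xi\cdot e_{n+k})\cos(2\pi q^kx),$$
and let $\Phi_n$ be the sum of the terms with $k<m$. Then $\xi\cdot W_t=V_1(qt)$ and $V_n(x)=\Phi_n(x)+V_{n+m}(Qx)$.

We claim that Lemma 3.2 applies to $\Phi_n$ with $\omega=a_{n+m}|\xi|$. Here
$$\phi(x)=-2\pi\sum_{k=0}^{m-1}q^{k-m}\,\frac{a_{n+k}}{a_{n+m}}\,\frac{\xi\cdot e_{n+k}}{|\xi|}\,\sin(2\pi q^kx).$$
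The bounds on $\phi$ and $\phi'$ follow from (3.1). For $k<l<m$, the numbers $q^k$, $q^l$ and $q^l\pm q^k$ lie strictly between $0$ and $Q$. So $P_Q$ annihilates $\phi$ and all cross terms of $\phi^2$.

The diagonal terms of $\phi^2$ are non-negative, and $P_Q\sin^2(2\pi q^k\cdot)=1/2$ for $k\le m-2$. Keep only the $d$ indices $m-d-1\le k\le m-2$. For these, $e_{n+k}$ runs through the whole basis, and $a_{n+k}\ge a_{n+m}$. This gives $P_Q(\phi^2)\ge\lambda$ and proves the claim.

*Step 2: iteration.* For $\delta\in(0,1]$, let $\psi=\max\big(0,1-\operatorname{dist}(\cdot,[s,t])/\delta\big)$ on $\mathbb T$. Put $n_j=1+jm$ and $\omega_j=a_{n_j}|\xi|$, and define
$$f_0=P_q\psi,\qquad f_{j+1}=P_Q\big(e^{i\Phi_{n_j}}f_j\big).$$
Then $\int_{\mathbb T}\psi e^{i\xi\cdot W}=\int_{\mathbb T}f_je^{iV_{n_j}}$ for every $j$.

Let $J=\lfloor(\mathsf n-1)/m\rfloor$, so that $\omega_j\ge A$ for $j\le J$. With $u_j=\kappa^j/\delta$, we show that
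$$\|f_j\|\le u_j,\qquad\|f_j'\|\le4K\omega_ju_j\qquad(0\le j\le J). \tag{3.4}$$
This holds for $j=0$, since $4KA\ge1$. Suppose that it holds for some $j<J$. By (3.1) we have $\omega_j\le\Lambda Q^\sigma\omega_{j+1}$, and so $\|f_j'\|/Q\le\varepsilon\omega_{j+1}u_j$. Now (3.2) gives
$$\|f_{j+1}'\|\le2K\omega_{j+1}u_j\le4K\omega_{j+1}u_{j+1},$$
and (3.3) gives
$$(D+1)\|f_{j+1}\|^2\le\Big(D+\frac{2K}\lambda\Big(\frac1A+2\varepsilon\Big)\Big)u_j^2\le\Big(D+\frac12\Big)u_j^2 .$$
This proves (3.4).

*Step 3: conclusion.* We obtain $|\int_s^te^{i\xi\cdot W_r}dr|\le2\delta+\kappa^J/\delta$. Take $\delta=\kappa^{J/2}$ and use $J\ge\mathsf n/m-1$. The theorem follows with $c=\log(1/\kappa)/(2m)$. ∎

## 4. Examples of $M$-regularizing paths

### 4.1. Weierstrass-type series

*Proof of Theorem 1.4.* Let $a_n=1/N_n$. Then $a_n\le1/n$, and $1\le a_k/a_n\le(1+n-k)^p$ for $k\le n$. So (3.1) holds with $\sigma=1/2$ and some $\Lambda$. Since $\#\{n:a_n|\xi|\ge A\}=\nu(|\xi|/A)$, Theorem 3.1 and periodicity give (2.2).

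Next we check the exponential moments. By convexity, $e^{uz}\le\cosh u+z\sinh u$ for $|z|\le1$. As $P_q\cos(2\pi\cdot)=0$, this gives $P_q(e^{u\cos(2\pi\cdot)})\le e^{u^2/2}$. Apply this to the terms of a partial sum one at a time, starting with the lowest frequency, and use Fatou's lemma. The result is
$$\int_0^1e^{\eta\cdot W_t}dt\le\exp\Big(\frac{|\eta|^2}2\sum_na_n^2\Big),\qquad\eta\in\mathbb R^d.$$
By Proposition 2.3, $W$ is $M$-regularizing.

If $\Sigma_0<\infty$, the series converges uniformly. Moderate growth gives
$$\Sigma_{2k}\ge\sum_{n>k}a_{2n}\ge2^{-p}\Sigma_k,\qquad\Sigma_k\ge(k+1)^{-p}. \tag{4.1}$$
Split the series at $j=\lfloor k/(2\log q)\rfloor$. Then $\varpi_W(e^{-k})\le4\pi e^{-k/2}+2\Sigma_j$, which is at most $C\Sigma_k$ by (4.1). ∎

**Remark 4.1.** For $a_n=q^{-Hn}$ with $0<H\le\sigma$, Theorem 3.1 gives $|\hat\mu_{s,t}(\xi)|\lesssim|\xi|^{-c/(H\log q)}$, with $c$ independent of $H$. This holds for every integer base and every dimension. Polynomial decay for scalar Weierstrass functions is due to [14], and we claim no priority for that case. Our constant $c$ is not sharp.

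### 4.2. Gaussian paths

Estimates of the following kind appear in [3, 9]; see also [11, Remark 3.5]. We include a proof in the form that we need.

**Proposition 4.2.** Let $M$ be moderate and let $X$ be a continuous centered Gaussian process. Suppose that, for some $c>0$ and all large $k$,
$$\operatorname{cov}(X_t-X_s)\ge c\,kN_k^{-2}I_d\qquad\text{whenever }|t-s|\ge e^{-k}.$$
Then, for each continuous $\varphi$, the path $w=\varphi+X$ almost surely satisfies (2.2) and is $M$-regularizing.

*Proof.* For $N_k\le|\xi|<N_{k+1}$ and $k$ large,
$$\mathbb E|\hat\mu_{0,t}(\xi)|^2\le\int_0^T\!\!\int_0^Te^{-\frac12\xi^T\operatorname{cov}(X_r-X_u)\xi}\,dr\,du\le2Te^{-k}+T^2e^{-ck/2}\le Ce^{-c_1k}.$$
Let $\varepsilon_k=e^{-c_1k/(d+4)}$. Choose an $\varepsilon_k$-net of $[0,T]\times\{N_k\le|\xi|<N_{k+1}\}$ with at most $Ck^{pd}\varepsilon_k^{-d-1}$ points. By Chebyshev's inequality, the probability that $|\hat\mu_{0,t}(\xi)|>\varepsilon_k$ somewhere on the net is at most $Ck^{pd}\varepsilon_k$. This is summable in $k$.

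Since $w$ is bounded, $(t,\xi)\mapsto\hat\mu_{0,t}(\xi)$ is Lipschitz. So the Borel–Cantelli lemma gives (2.2), and Proposition 2.3 applies. ∎

For $p>1$ and $T<1$, the $p$-log Brownian motion is continuous and satisfies
$$\operatorname{cov}(X_t-X_s)\ge(2p-1)^{-1}|\log(t-s)|^{1-2p}I_d;$$
see [11, Section 4.1]. Thus Proposition 4.2 applies with $N_k=k^p$. A linear time change covers arbitrary $T$.

## 5. Path-wise construction of the averaging operator

Following [11], we define
$$T^w_{s,t}b(x)=\langle b,L_{s,t}(\cdot-x)\rangle,\qquad T^w_tb=T^w_{0,t}b.$$
If $b$ is continuous with polynomial growth, this equals $\int_s^tb(x+w_r)dr$.

**Proposition 5.1.** Let $w$ and $b$ be as in Theorem 1.3. Then $Y=T^wb$ is smooth in $x$. For all $\gamma\in(0,1)$ and $R>0$ there is $h\ge1$ such that
$$|\partial^{\alpha+\beta}Y_{s,t}(x)|\le h^{|\alpha|+1}M_{|\alpha|}|t-s|^\gamma\qquad\text{for all }\alpha,\ |\beta|\le2,\ |x|\le R. \tag{5.1}$$
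If $b$ ranges over a bounded set of a Besov space or of $L^\infty$, then $h$ can be chosen independently of $R$ and $b$.

*Proof.* Let first $b\in\mathscr S'$. There is $m$ such that
$$|\langle b,\varphi(\cdot-x)\rangle|\le C_R\max_{|\beta'|\le m}\sup_ze^{|z|}|\partial^{\beta'}\varphi(z)|,\qquad|x|\le R.$$
Apply this to $\varphi=\partial^{\alpha+\beta}L_{s,t}$, and use Definition 1.2 for the finitely many multi-indices $\beta+\beta'$. The translates of a bounded subset of a Besov space or of $L^\infty$ form a bounded subset of $\mathscr S'$. In that case $m$ and $C_R$ are therefore uniform.

Now let $M$ be moderate and $b\in\mathscr S'_M$. We have $\|\varphi(\cdot-x)\|_h\le e^{|x|}\|\varphi\|_h$. By (2.1) and Taylor's formula, the map $x\mapsto L_{s,t}(\cdot-x)$ is smooth for the norm $\|\cdot\|_{e^ph}$. So we may differentiate under the pairing. Then (5.1) follows from (2.1) and the boundedness of $b$ for this norm. ∎

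**Remark 5.2.** If $w$ is bounded, then for $|x|\le R$ the drift is tested only on functions supported in a fixed ball. No growth condition is then needed. Proposition 5.1 and Theorem 1.3 hold for every $b\in\mathscr D'$ and, for moderate $M$, for every Roumieu ultradistribution of class $M$.

## 6. Existence, uniqueness and flow regularity of perturbed ODEs

### 6.1. Non-linear Young integration

Fix $\gamma\in(\frac12,1)$. Let $E$ be a finite-dimensional normed space and let $\mathcal O\subset E$ be open and convex. For $Y:[0,T]\times\mathcal O\to E$ put
$$[Y]_j=\max_{i\le j}\ \sup_{z\in\mathcal O,\ s<t}\frac{\|D^iY_{s,t}(z)\|}{|t-s|^\gamma}.$$
For paths, $[z]_\gamma$ is the Hölder seminorm and $\|z\|_\gamma=\|z\|_\infty+[z]_\gamma$.

If $[Y]_1<\infty$ and $z\in C^\gamma$, then Lemma 2.4 with $\Xi_{s,t}=Y_{s,t}(z_s)$ defines $\int Y_{dr}(z_r)$. The equation $z_t=z_0+\int_0^tY_{dr}(z_r)$ is equivalent to
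$$\|z_{s,t}-Y_{s,t}(z_s)\|\lesssim|t-s|^{2\gamma}. \tag{6.1}$$
If $Y$ is smooth in $(t,z)$, classical solutions of $\dot z=\partial_tY_t(z)$ satisfy (6.1).

The next estimate is standard [4, 7]. We prove it because we need its constant to be independent of $E$.

**Lemma 6.1.** Let $[Y]_2,[\tilde Y]_2\le K$ and $\tau\le T$. Let $z,\tilde z\in C^\gamma([0,\tau],\mathcal O)$ solve the equations driven by $Y$ and $\tilde Y$. Then
$$[z]_\gamma\le C_0,\qquad\|z-\tilde z\|_\gamma\le C_0\big(\|z_0-\tilde z_0\|+[Y-\tilde Y]_1\big),$$
where $C_0\ge1$ depends only on $K$, $T$ and $\gamma$.

*Proof.* We work on an interval $[a,a+\ell]$ with $\ell\le1$. Lemma 2.4 gives $[z]_\gamma\le K+c_{2\gamma}K\ell^\gamma[z]_\gamma$. So $[z]_\gamma\le2K$ for small $\ell$, and likewise $[\tilde z]_\gamma\le2K$.

Put $v=z-\tilde z$, $\varepsilon=[Y-\tilde Y]_1$ and $\Xi_{s,t}=Y_{s,t}(z_s)-\tilde Y_{s,t}(\tilde z_s)$. The mean value theorem gives
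$$\|\Xi_{s,t}\|\le(K\|v\|_\infty+\varepsilon)|t-s|^\gamma,$$
$$\|\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}\|\le\big(K[v]_\gamma+2K^2\|v\|_\infty+2K\varepsilon\big)|t-s|^{2\gamma}.$$
Since $\|v\|_\infty\le\|v_a\|+\ell^\gamma[v]_\gamma$, Lemma 2.4 yields
$$[v]_\gamma\le C(\|v_a\|+\varepsilon)+C\ell^\gamma[v]_\gamma,\qquad C=C(K,\gamma).$$
Choose $\ell=\ell(K,\gamma)$ so that the last term can be absorbed, and iterate over at most $1+T/\ell$ intervals. ∎

### 6.2. Abstract non-linear Young equations

For classical ODEs, the stability of Denjoy–Carleman classes is due to Komatsu [13]. We use a version of the majorant method: the Taylor polynomial of order $k$ of the flow solves a single Young equation, and in a suitable norm the constants of that equation do not depend on $k$.

**Proposition 6.2.** Suppose that for all $\gamma<1$ and $R>0$ the field $Y$ satisfies (5.1) for some $h$. Then the equation
$$\theta^x_t=x+\int_0^tY_{dr}(\theta^x_r)$$
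has a unique maximal Hölder continuous solution, which tends to infinity if its existence time $T^*$ is finite. Parts 2 and 3 of Theorem 1.3 hold with $\theta^x$ in place of $y^x-w$.

If $h$ does not depend on $R$, then $T^*=\infty$. In that case, for $\gamma\in(\frac12,1)$ and $|\alpha|\ge1$, we have $\sup_x\|\partial^\alpha\theta^x\|_\gamma\le C^{|\alpha|}M_{|\alpha|}$ with $C=C(h,d,T,\gamma)$.

*Proof.* Since $\gamma$ can be taken close to $1$, the integral is defined for every Hölder continuous path. Lemma 2.4 then shows that a solution lies in $C^\gamma$ for all $\gamma<1$. Fix $\gamma\in(\frac12,1)$.

*Step 1: existence and uniqueness.* Take $\chi\in C_c^\infty$ equal to $1$ on the ball $B_R$. Extend $\chi Y$ constantly outside $[0,T]$ and mollify it in time to obtain $Y^n$. On $\mathbb R^d$, the quantities $[Y^n]_2$ are bounded. Also $[Y^n-\chi Y]_1\to0$, because (5.1) holds with exponents larger than $\gamma$. On $B_R$, the fields $Y^n$ satisfy (5.1) with the same $h$.

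Let $\theta^{n,x}$ be the classical smooth flow of $\partial_tY^n$. By Lemma 6.1 it converges in $C^\gamma$, uniformly in $x$. The limit satisfies (6.1) for $\chi Y$, and it is the only solution by Lemma 6.1. Letting $R\to\infty$ gives a unique maximal solution.

By the first bound of Lemma 6.1, the time needed to travel from $B_R$ to the complement of $B_{R+1}$ is bounded below. So a solution that returns to a fixed ball at times approaching $T^*$ can be continued. This proves the explosion criterion. The same bound gives $T^*=\infty$ when $h$ is independent of $R$.

Let $x_0\in U_\tau$, and choose $R$ so that $\theta^{x_0}$ stays in $B_{R-1}$ on $[0,\tau]$. By Lemma 6.1, for $x$ near $x_0$ and $n$ large, $\theta^x$ and $\theta^{n,x}$ stay in the open ball $B_R$ on $[0,\tau]$. In particular $U_\tau$ is open. Fix such $x$ and $n$.

*Step 2: the equation for Taylor polynomials.* Fix $k\ge1$ and $r>0$. Let $\mathcal A$ be the algebra of real polynomials in $\zeta\in\mathbb R^d$ modulo terms of degree greater than $k$, with the submultiplicative norm
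$$\Big\|\sum_\alpha u_\alpha\zeta^\alpha\Big\|=\sum_\alpha|u_\alpha|r^{|\alpha|}.$$
Let $E=\mathcal A^d$ with the maximum norm. Write $z\in E$ as $z^0+\bar z$, where $z^0\in\mathbb R^d$ is the constant term. For smooth $F$ define
$$F^\sharp(z)=\sum_{|\alpha|\le k}\frac{\partial^\alpha F(z^0)}{\alpha!}\,\bar z^\alpha.$$
This is the Taylor polynomial of $F\circ z$ at $\zeta=0$. Consequently $DF^\sharp(z)v=\sum_i(\partial_iF)^\sharp(z)v_i$.

Set
$$\varrho=\frac k{2edhN_k}\le1,\qquad\mathcal O=\{z\in E:|z^0|<R,\ \|\bar z\|<\varrho\}.$$
Since $N_j/j$ is non-decreasing, we have $M_j\le j!\,(eN_k/k)^j$ for $j\le k$. Also $\sum_{|\alpha|=j}1/\alpha!=d^j/j!$. So for $z\in\mathcal O$ and $|\beta|\le2$, (5.1) gives
$$\|(\partial^\beta Y^n_{s,t})^\sharp(z)\|\le h|t-s|^\gamma\sum_{j\le k}\Big(\frac{edh\varrho N_k}k\Big)^j\le2h|t-s|^\gamma.$$
Therefore $[(Y^n)^\sharp]_2\le2d^2h$ on $\mathcal O$, for all $k$, $r$ and $n$. Let $C_0$ be the constant of Lemma 6.1 for $K=2d^2h$, and now choose $r=\varrho/(2C_0)$.

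*Step 3: bounds for the derivatives.* Let $z_t\in E$ be the Taylor polynomial of $\zeta\mapsto\theta_t^{n,x+\zeta}$. By the chain rule, it solves the equation driven by $(Y^n)^\sharp$ with $z_0=x+\zeta$. Its constant term $z^0_t=\theta^{n,x}_t$, regarded as an element of $E$, solves the same equation with initial value $x$.

The two initial values are at distance $r$. On every interval $[0,\tau']\subset[0,\tau]$ on which $z$ stays in $\mathcal O$, Lemma 6.1 therefore gives
$$\|\bar z\|_\gamma\le C_0r=\varrho/2 .$$
By continuity, $z$ stays in $\mathcal O$ on all of $[0,\tau]$. Reading off the coefficient of $\zeta^\alpha$ with $|\alpha|=k$, we obtain for each component
$$\|\partial_x^\alpha\theta^{n,x}\|_\gamma\le k!\,r^{-k}\le(4edhC_0)^kM_k. \tag{6.2}$$

The maps $x\mapsto\theta^{n,x}\in C^\gamma([0,\tau])$ converge uniformly near $x_0$, and by (6.2) their derivatives of each order are bounded uniformly in $n$. By interpolation, all derivatives converge locally uniformly. Hence $x\mapsto\theta^x$ is smooth and satisfies (6.2). The constant in (6.2) depends on $R$ only through $h$, which gives the uniform statement.

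*Step 4: the inverse.* The field $\check Y_t=Y_{\tau-t}$ satisfies (5.1) on $[0,\tau]$. By (6.1), a path $\theta$ solves the equation driven by $Y$ if and only if $t\mapsto\theta_{\tau-t}$ solves the one driven by $\check Y$. The two time-$\tau$ maps are therefore mutually inverse bijections between their open domains. Both are of class $C^M$ by Step 3. ∎

### 6.3. Application to perturbed ODEs

**Definition 6.3.** A path $y$ solves (1.1) if $\theta=y-w$ is Hölder continuous on compact subintervals of its domain and
$$\theta_t=x+\int_0^tT^w_{dr}b(\theta_r).$$

For continuous $b$ of polynomial growth, the Riemann sums $\sum\int_u^vb(\theta_u+w_r)dr$ converge to $\int_0^tb(y_r)dr$ by dominated convergence. So this definition agrees with the classical one.

*Proof of Theorem 1.3.* By Proposition 5.1, the field $Y=T^wb$ satisfies the hypothesis of Proposition 6.2. If $b$ lies in a Besov space, it does so with $h$ independent of $R$. The maps $x\mapsto y^x_\tau$ and $x\mapsto\theta^x_\tau$ differ by the constant $w_\tau$, so all three assertions follow. ∎

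## 7. Optimality

*Proof of Theorem 1.5(1).* If $w$ is $M$-regularizing, the bound follows from the uniform statements in Propositions 5.1 and 6.2.

Conversely, assume the bound. Put $A=e\sqrt d\,h$, take $|\xi|$ large, and set $k=\nu(|\xi|/A)$ and $\varepsilon=e^{-k/2}$. Since $|\xi|<A(k+1)^p$, we have $k\ge2$ and $\varepsilon|\xi|\le e^{-k/4}$. The drift $b(x)=\varepsilon\cos(\xi\cdot x)e_1$ thus satisfies $|b|,|\nabla b|\le1$.

Let $F(u)$ be the first component of $y^x_t-w_t-x$ at $x=u\xi/|\xi|^2$. This function is $2\pi$-periodic, and
$$|F^{(k)}|\le h\Big(\frac{\sqrt d\,hN_k}{|\xi|}\Big)^k\le he^{-k}.$$
So its first Fourier coefficient has modulus at most $he^{-k}$. On the other hand, $|y^x_r-w_r-x|\le\varepsilon T$, and the equation gives
$$\big|F(u)-\varepsilon\operatorname{Re}\big(e^{iu}\hat\mu_{0,t}(\xi)\big)\big|\le\varepsilon^2T^2|\xi|.$$
Comparing first Fourier coefficients, we obtain
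$$|\hat\mu_{0,t}(\xi)|\le2he^{-k/2}+2T^2e^{-k/4}.$$
This implies (2.2), and Proposition 2.3 applies. ∎

For the second part we examine the path near its maximum, an idea used for local times in [11, Remark 2.2]. We combine it with the following quantitative Denjoy–Carleman theorem, whose proof is Bang's [2].

**Lemma 7.1.** Let $m_n=N_1\cdots N_n$ and $m_0=1$. Suppose that $F\in C^\infty[0,\ell]$ vanishes to infinite order at $0$ and that $|F^{(n)}|\le m_n$ for all $n$. Then $|F(u)|\le e^{-k}$ for all $u\in[0,\ell]$ with $u<\Sigma_k/e$.

*Proof.* Say that $(\mathrm H_k)$ holds at $u$ if $|F^{(n)}(u)|\le e^{n-k}m_n$ for all $n$. For $n\ge k$ this inequality is automatic.

Suppose that $(\mathrm H_{k+1})$ holds at $u$. Let $0\le v\le1/(eN_{k+1})$ with $u+v\le\ell$. For $n<k$, expand $F^{(n)}$ at $u$ with a remainder involving $F^{(k+1)}$. Since $m_{n+j}\le m_nN_{k+1}^j$ for $n+j\le k+1$,
$$|F^{(n)}(u+v)|\le\sum_{j=0}^{k+1-n}e^{n+j-k-1}m_{n+j}\frac{v^j}{j!}\le e^{n-k-1}m_n\,e^{eN_{k+1}v}\le e^{n-k}m_n.$$
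So $(\mathrm H_k)$ holds at $u+v$.

Every $(\mathrm H_K)$ holds at $0$. By downward induction, $(\mathrm H_k)$ holds for all $u\le\min\big(\ell,\,e^{-1}\sum_{n=k+1}^K1/N_n\big)$. Let $K\to\infty$. ∎

*Proof of Theorem 1.5(2).* Let $w^1$ be the first component of $w$, and let $S$ be its essential supremum. Let $F(u)$ be the first component of $y^x_T-w_T-x$ at $x=(u-S)e_1$.

The first component of $\theta=y^x-w$ solves $\dot\theta^1=\max(\theta^1+w^1,0)$. For $u\le0$ it is constant, so $F(u)=0$. For $u>0$ it is non-decreasing, so
$$F(u)\ge\frac u2\operatorname{Leb}\{t:w^1_t\ge S-u/2\}>0. \tag{7.1}$$

By assumption and Lemma 2.1(a), there is $h\ge1$ with $|F^{(n)}|\le h^{n+1}m_n$ on $[0,1]$. Lemma 7.1, applied to $F(\cdot/h)/h$, gives
$$F(u)\le he^{-k}\qquad\text{for }0\le u\le1,\quad u<\Sigma_k/(eh).$$
If $\Sigma_0=\infty$, this forces $F(1)=0$, which contradicts (7.1). Hence $\Sigma_0<\infty$.

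For large $k$ take $u_k=\Sigma_k/(3h)$. By (7.1) and (4.1),
$$\operatorname{Leb}\{t:w^1_t\ge S-u_k/2\}\le6h^2(k+1)^pe^{-k}<e^{-k/2}.$$
Now let $w$ be continuous. If $\varpi_w(e^{-k/2})\le u_k/2$, this set would contain an interval of length $e^{-k/2}$ adjacent to a maximum point of $w^1$. So $\varpi_w(e^{-k/2})>\Sigma_k/(6h)$. Replace $k$ by $2k$ and use (4.1) once more. ∎

*Proof of Corollary 1.6.* For $N_k=k^p$ we have $\Sigma_k=\infty$ if $p=1$, and $\Sigma_k\asymp k^{1-p}$ if $p>1$. Parts 1 and 2 therefore follow from Theorems 1.3, 1.4 and 1.5(2). To see that the order cannot be lowered, apply Theorem 1.5(2) to $W^p$ with the weight $k^{p'}$, where $1\le p'<p$.

The first claim of part 3 follows from Section 4.2 and Theorem 1.3. For the second, fix $p>1$. The continuous paths satisfying (2.2) form a countable union of closed sets. By Proposition 4.2, every translate of this set has full measure for the law of the time-changed $p$-log Brownian motion. So the set is prevalent. Finally, countable intersections of prevalent sets are prevalent, and we intersect over $p=1+1/j$, $j\ge1$. ∎
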